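\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^2}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Variational Wave Equation in Two Dimensions]{Global Weak Solutions of the Nonlinear Variational Wave Equation in Two Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nonlinear variational wave equation of nematic liquid crystals has a global weak solution on the two-dimensional torus for every initial datum of finite energy. The solution is continuous in the energy space. Its energy equals the initial energy after an arbitrarily short initial layer, and is arbitrarily close to it within the layer. For a dense set of data we obtain infinitely many solutions with constant energy.
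\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In two space dimensions, the nonlinear variational wave equation (NVW) reads
\begin{equation}\label{nvw}
\N(u):=u_{tt}-\dv(A(u)\nabla u)+\frac12A'(u)\nabla u\cdot\nabla u=0 .
\end{equation}
Here $u=u(t,x)$ is real valued, $t\ge0$, $x\in\T=(\R/2\pi\Z)^2$, and $A(u)$ is a symmetric positive definite matrix. We prescribe
\begin{equation}\label{data}
(u,u_t)|_{t=0}=z=(u_0,u_1)\in H^1(\T)\times L^2(\T).
\end{equation}
Equation \eqref{nvw} is the Euler--Lagrange equation of $\iint(u_t^2-A(u)\nabla u\cdot\nabla u)\,dx\,dt$. In the liquid crystal model of Saxton and Hunter \cite{Sax,HS}, $u$ is the angle of a planar director field $n=(\cos u,\sin u)$, and the Oseen--Frank energy with splay and bend constants $k_1,k_3>0$ gives
\begin{equation}\label{OF}
A(u)=k_1\,n^\perp\otimes n^\perp+k_3\,n\otimes n .
\end{equation}
The choice $A=c^2(u)I$ gives the other standard form of the equation,
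\begin{equation}\label{iso}
u_{tt}-c(u)\dv(c(u)\nabla u)=0,
\end{equation}
where typically $c^2(u)=k_1\sin^2u+k_3\cos^2u$.

In one space dimension the theory is well developed. Smooth solutions can break down \cite{GHZ96}. Dissipative solutions exist for monotone $c$ \cite{ZZ}, and conservative solutions exist for general $c$ \cite{BZ,HR} and are unique \cite{BCZ}. Grunert and Reigstad \cite{GR} approximate the latter locally by smooth solutions of a regularized system. In two dimensions, breakdown occurs already for small data \cite{LWY}, and the continuation of solutions has been studied numerically \cite{AK}. As far as we know, no result gives global weak solutions for general data, even smooth ones. The one-dimensional proofs rely on the two families of characteristics, which have no counterpart in the plane.

In this paper we prove such a result. We assume throughout that $A$ is smooth and periodic, as is natural for a function of an angle, and that one of the following holds:
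\begin{itemize}
\item[(A1)] for every $u$, the matrix $A'(u)$ has a positive and a negative eigenvalue;
\item[(A2)] $A=c^2(u)I$, where $c$ is not constant.
\end{itemize}
For \eqref{OF} the eigenvalues of $A'$ are $\pm(k_1-k_3)$. Thus both models are covered for all $k_1\ne k_3$. For $k_1=k_3$ they are linear.

For an interval $I$ let $\X(I)=C(I;H^1)\cap C^1(I;L^2)$. If $u\in\X(I)$, then $\N(u)$ is a distribution, and $u$ is called a \emph{weak solution} if $\N(u)=0$. The energy is
\begin{equation*}
E(u;t)=\frac12\int_{\T}\big(u_t^2+A(u)\nabla u\cdot\nabla u\big)(t,x)\,dx,
\end{equation*}
and $E_0$ denotes the energy of $z$. Multiplying \eqref{nvw} by $u_t$ shows that $E$ is constant for smooth solutions.

Our main result is Theorem \ref{thm:main}. For every $z\in H^1\times L^2$ and every $\varepsilon>0$, it gives a weak solution $u\in\X([0,\infty))$ of \eqref{nvw}--\eqref{data} with
\begin{equation*}
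E_0\le E(u;t)\le E_0+\varepsilon\quad\text{for all }t\ge0,\qquad E(u;t)=E_0\quad\text{for all }t\ge\varepsilon .
\end{equation*}
For nonstationary data in the Oseen--Frank case, $u$ is locally H\"older continuous for $t>0$ with every exponent less than one. Theorem \ref{thm:cons} gives a dense set of data with infinitely many solutions of constant energy. We do not know whether one can take $\varepsilon=0$ for every datum. We do not obtain a local conservation law for the energy, and monotone wave speeds are not covered.

An example shows the main difficulty. Let $u$ be smooth, and add a wave $w=\lambda^{-1}a\sin(\lambda\varphi)$ whose phase solves $\varphi_t^2=A(u)\nabla\varphi\cdot\nabla\varphi$. As $\lambda\to\infty$,
\begin{equation}\label{example}
\N(u+w)-\N(u)=\frac{a^2}{4}A'(u)\nabla\varphi\cdot\nabla\varphi\,\big(1-3\cos(2\lambda\varphi)\big)+\beta\cos(\lambda\varphi)+O(\lambda^{-1}),
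\end{equation}
where $\beta$ is linear in $a$ and its first derivatives. The right-hand side has a nonzero mean, so \eqref{nvw} is not stable under weak limits, see \cite{GHZ97}. This mean is the analogue of the source term $\frac14c'(u)(\rho^2+\sigma^2)$ in the system of \cite{GR}. We use it to cancel errors. Doing so costs an amount of energy comparable to the $L^1$ norm of the error, so we first need approximate solutions whose error is small in $L^1$ at every time.

In Section \ref{sec:reg} we add to \eqref{nvw} a friction force of small total mass, which acts where $|u_t|$ is largest. It makes $\|u_t\|_{L^\infty}$ integrable in time, and we show that this prevents any loss of compactness. In Section \ref{sec:smooth} we turn the resulting solutions into smooth approximate solutions with the same initial data. In Section \ref{sec:corr} we cancel the error. The obstacle is the term $\beta\cos(\lambda\varphi)$ in \eqref{example}, which is resonant and is not small in $L^1$. We use many waves with different directions, and complete the sum of their resonant terms to a Riesz product, which is small in $L^1$. This step needs two space dimensions. Sections \ref{sec:exist} and \ref{sec:cons} contain the iteration and the main theorems.

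The iteration follows the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}, which was applied to arbitrary $L^2$ data for the Euler equations in \cite{Wie,SW}. For wave equations it has been used by Mao and Qu \cite{MQ} for the Lam\'e system. Qu and Zhang \cite{QZ} use it for semilinear equations with an indefinite quadratic nonlinearity, and obtain nonuniqueness for zero data with $\nabla u\in L^p$, $p<2$. Superpositions of high-frequency waves with a prescribed averaged effect appear in the work of Huneau and Luk \cite{HL} on the Einstein equations. We also use the paraproduct idea of Bony \cite{Bony}, the classical Riesz products \cite{Zyg}, and the logarithmic profiles of Cioranescu and Murat \cite{CM}.

We normalize the measure of $\T$ to one. The norm of $L^p(\T)$ is $\|\cdot\|_p$, we write $\|\cdot\|=\|\cdot\|_2$, and $\ip{\cdot}{\cdot}$ is the $L^2$ pairing. We set
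\begin{equation*}
\partial=(\partial_t,\nabla),\quad u[t]=(u(t),u_t(t)),\quad b(u)=A(u)^{1/2},\quad \Q(u)=A'(u)\nabla u\cdot\nabla u,
\end{equation*}
and $\LL(u)=\N(u)+\frac12\Q(u)$. For smooth functions, $\LL(u)=u_{tt}-A(u):\nabla^2u$. By dominated convergence, the maps $A:H^1\to H^1$ and $\Q:H^1\to L^1$ are continuous. Hence convergence in $\X([0,T])$ implies convergence of $A(u)$ in $C([0,T];H^1)$, of $\Q(u)$ in $C([0,T];L^1)$, of $E$ in $C([0,T])$, and of $\N(u)$ as distributions.

\section{A Regularized Equation}\label{sec:reg}

We consider the equation $\N(u)=-mG$, where $m>0$ is small and $G$ is formally a subgradient of $\|\cdot\|_\infty$ at $u_t$. Assumptions (A1) and (A2) are not used in this section or the next.

\begin{definition}
Let $h\ge0$ be a bounded measurable function of time. We say that $\N(u)$ is bounded by $h$ if
\begin{equation*}
|\N(u)(\phi)|\le\int h(t)\|\phi(t)\|_\infty\,dt
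\end{equation*}
for all smooth test functions $\phi$ with compact support in the open time interval under consideration.
\end{definition}

\subsection{An Energy Estimate}

The next lemma adapts the proof of the energy identity for linear equations in \cite[Chapter 3]{LM}.

\begin{lemma}\label{lem:energy}
Assume that $t\mapsto u[t]$ is weakly continuous from $[0,T]$ to $H^1\times L^2$, that $\int_0^T\|u_t\|_\infty\,dt<\infty$, and that $\N(u)$ is bounded by $h$. Then
\begin{equation*}
|E(u;T)-E(u;0)|\le\int_0^Th(t)\|u_t(t)\|_\infty\,dt .
\end{equation*}
\end{lemma}

\begin{proof}
Set $a=A(u)$ and $q=\frac12\Q(u)$. Cutting off in time and using the weak continuity, we obtain
\begin{equation}\label{tested}
\Big|\ip{u_t}{\phi}\Big|_0^T+\int_0^T\big(-\ip{u_t}{\phi_t}+\ip{a\nabla u}{\nabla\phi}+\ip q\phi\big)dt\Big|\le\int_0^Th\|\phi\|_\infty\,dt
\end{equation}
for smooth $\phi$. By taking Fej\'er means in $x$, this extends to $\phi\in C^\infty([0,T];H^1\cap L^\infty)$. Let $r\in C_c^\infty((-1,1))$ be even and nonnegative with integral one, and put $r_\delta=\delta^{-1}r(\cdot/\delta)$. We choose
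\begin{equation*}
\phi(t)=\int_0^Tr_\delta(t-s)u_t(s)\,ds=r_\delta(t-T)u(T)-r_\delta(t)u(0)+\int_0^Tr_\delta'(t-s)u(s)\,ds
\end{equation*}
and let $\delta\to0$.

Since $r_\delta'$ is odd, $\int_0^T\ip{u_t}{\phi_t}\,dt=0$. By weak continuity, the boundary term in \eqref{tested} tends to $\frac12\|u_t\|^2\big|_0^T$. Moving the convolution onto $q$ and $h$ and using dominated convergence, we get
\begin{equation*}
\int_0^T\ip q\phi\,dt\to\int_0^T\ip q{u_t}\,dt,\qquad \limsup_{\delta\to0}\int_0^Th\|\phi\|_\infty\,dt\le\int_0^Th\|u_t\|_\infty\,dt .
\end{equation*}

In $\int_0^T\ip{a\nabla u}{\nabla\phi}\,dt$ we insert the second expression for $\phi$. Its first two terms give $\frac12\ip{a\nabla u}{\nabla u}\big|_0^T$ in the limit, because $a\nabla u$ is weakly continuous in $L^2$. Since $a$ is symmetric and $r_\delta'$ is odd, the third term gives
\begin{align*}
&\frac12\int_0^T\!\!\int_0^Tr_\delta'(t-s)\ip{(a(t)-a(s))\nabla u(t)}{\nabla u(s)}\,ds\,dt\\
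&\qquad=\int_0^T\Big(\iint_{0<s<\tau<t<T}r_\delta'(t-s)\ip{a_t(\tau)\nabla u(t)}{\nabla u(s)}\,ds\,dt\Big)d\tau .
\end{align*}
The inner kernel is $O(\delta^{-2})$ and is supported in $|t-\tau|,|s-\tau|\le\delta$. For fixed $\tau\in(0,T)$ and small $\delta$ its integral is $-\frac12$. Hence the inner integral is bounded by $C\|u_t(\tau)\|_\infty$. At almost every Lebesgue point of $\tau\mapsto\nabla u(\tau)\in L^2$, it converges to $-\frac12\ip{a_t\nabla u}{\nabla u}=-\ip q{u_t}$. This cancels the limit of $\int\ip q\phi\,dt$, and the lemma follows.
\end{proof}

\subsection{Existence of Regularized Solutions}

\begin{theorem}\label{thm:reg}
Let $z\in H^1\times L^2$ and $m>0$. There exists $U\in\X([0,\infty))$ with $U[0]=z$ such that $\N(U)$ is bounded by $m$ and
\begin{equation}\label{balance}
E(U;t)+m\int_0^t\|U_t(s)\|_\infty\,ds=E_0\quad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

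\begin{proof}
The proof has three steps.

\textbf{Step 1.} For integers $n\ge2$ set
\begin{equation*}
G_n(v)=\frac{|v|^{n-2}v}{(\|v\|_n^n+n^{-n})^{1-1/n}} .
\end{equation*}
Then $\|G_n(v)\|_1\le\|G_n(v)\|_{n/(n-1)}\le1$ and $\ip{G_n(v)}v\ge\|v\|_n-\frac1n$. Let $\Pi_n$ be the orthogonal projection onto trigonometric polynomials of degree at most $n$. We solve the ordinary differential equation
\begin{equation*}
\Pi_n\big(\N(u^n)+mG_n(u^n_t)\big)=0,\qquad u^n[0]=\Pi_nz,
\end{equation*}
in the range of $\Pi_n$. Testing with $u^n_t$ gives
\begin{equation}\label{galerkin}
E(u^n;t)+m\int_0^t\ip{G_n(u^n_t)}{u^n_t}\,ds=E(u^n;0)\longrightarrow E_0 .
\end{equation}
Thus $u^n$ exists globally and is bounded in $\X([0,T])$ for each $T$. Each Fourier coefficient of $u^n_{tt}$ is bounded uniformly in $n$ and $t$. By the Arzel\`a--Ascoli theorem, a subsequence satisfies $u^n[t]\rightharpoonup U[t]$ in $H^1\times L^2$ for every $t$, where $U[t]$ is weakly continuous and $U[0]=z$.

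\textbf{Step 2.} We have $\liminf\|u^n_t(t)\|_n\ge\|U_t(t)\|_p$ for every finite $p$, and hence also for $p=\infty$. By \eqref{galerkin} and Fatou's lemma,
\begin{equation*}
\limsup_{n\to\infty}E(u^n;t)\le E_0-m\int_0^t\|U_t\|_\infty\,ds=:E(U;t)+D(t).
\end{equation*}
In particular, $\|U_t\|_\infty$ is integrable. Fix $t$. Since $u^n\to U$ in measure, $Y_n=b(u^n)\nabla u^n$ converges weakly in $L^2$ to $Y=b(U)\nabla U$. Therefore $D\ge0$ and
\begin{equation*}
\limsup_{n\to\infty}\|Y_n-Y\|^2\le2D(t).
\end{equation*}
Let $M=\frac12b^{-1}A'b^{-1}$, and let $\rho$ be the maximum of its operator norm. Then
\begin{equation*}
\tfrac12\Q(u^n)=M(u^n)Y\cdot Y+2M(u^n)Y\cdot(Y_n-Y)+M(u^n)(Y_n-Y)\cdot(Y_n-Y).
\end{equation*}
The first term tends to $\frac12\Q(U)$ in $L^1$, and the second tends to zero as a distribution. The $L^1$ norm of the third is at most $\rho\|Y_n-Y\|^2$. Also, $A(u^n)\nabla u^n\rightharpoonup A(U)\nabla U$. We pass to the limit, first for test functions that are trigonometric polynomials in $x$, and find that $\N(U)$ is bounded by $m+2\rho D$.

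\textbf{Step 3.} Lemma \ref{lem:energy} now gives
\begin{equation*}
D(t)=E_0-E(U;t)-m\int_0^t\|U_t\|_\infty\,ds\le2\rho\int_0^tD\,\|U_t\|_\infty\,ds .
\end{equation*}
By Gronwall's inequality, $D=0$. This proves \eqref{balance} and the bound on $\N(U)$. The pair $(U_t,Y)$ is weakly continuous in $L^2$ and has continuous norm, so it is strongly continuous. Hence $U\in\X([0,\infty))$.
\end{proof}

\section{From Regularized Solutions to Smooth Approximate Solutions}\label{sec:smooth}

Mollification of $U$ changes the initial data. The high frequencies that are lost cannot simply be added back with a cutoff in time, since their speed of propagation depends on the solution itself. We therefore propagate them one dyadic band at a time.

We regard functions on $\T$ as periodic functions on $\R^2$. Fix a smooth radial function $\varsigma$ with $\varsigma=1$ for $|\xi|\le1$ and $\varsigma=0$ for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier with symbol $\varsigma(2^{-j}\xi)$, and set
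\begin{equation*}
D_j=S_{j+1}-S_j,\qquad P_j=S_{j+2}-S_{j-1}.
\end{equation*}
Then $P_jD_j=D_j$, and the symbol of $P_j$ is supported in $2^{j-1}\le|\xi|\le2^{j+3}$. Fix also an even Schwartz function $\kappa\ge0$ with integral one and $\supp\hat\kappa\subset\{|\xi|\le2^{-4}\}$. Let $K_j$ be convolution with $4^j\kappa(2^j\cdot)$, and let $\M$ be the Hardy--Littlewood maximal operator.

We need the following inequality. If $f_i$, $i\ge0$, are finitely many functions and $f_i$ has spectrum in $\{2^{i-2}\le|\xi|\le2^{i+4}\}$, then
\begin{equation}\label{hardy}
\Big\|\sum_if_i\Big\|_1\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_1 .
\end{equation}
On $\R^2$ this is the dyadic corona criterion for $F^0_{1,2}$ \cite[Section 2.3.2]{RS}, combined with $F^0_{1,2}=h_1\subset L^1$ \cite[Section 2.5.8]{Tri}. The periodic case follows by applying this to the functions $\kappa f_i$.

\subsection{Propagation of High Frequencies}

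The sequence $a_j=2^j\|D_ju_0\|+\|D_ju_1\|$, $j\ge0$, is square summable. Choose $1\ge\tau_j\downarrow0$ so slowly that $e_j=a_j\tau_j^{-2}$ is square summable, and put
\begin{equation*}
\omega_J=\Big(\sum_{j\ge J}e_j^2\Big)^{1/2}.
\end{equation*}
Let $\chi_j(t)=\chi(t/\tau_j)$, where $\chi$ is smooth, equals one near $t=0$ and vanishes for $t\ge1$.

\begin{lemma}\label{lem:bands}
Let $v\in C^1([0,T];C^2(\T))$ be smooth for $t>0$, with $v[0]=S_Jz$ and $\|\partial v\|+2^{-J}\|\nabla^2v\|\le B$. There exists $w\in\X([0,T])$, smooth for $t>0$, such that $(v+w)[0]=z$, $\LL(v+w)-\LL(v)\in C([0,T];L^1)$, and
\begin{equation*}
\|w\|_{\X([0,T])}+\sup_t\|\LL(v+w)-\LL(v)\|_1\le C\omega_J .
\end{equation*}
The constant depends on $A$, $B$ and $\omega_0$, but not on $J$. The value of $\LL(v+w)-\LL(v)$ at $t=0$ depends on $v$ only through $v[0]$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Set $V_J=v$. Given $V_j$, let $b_j=K_j(b(V_j))$ and $A_j=b_j^2$. These matrices are symmetric, uniformly bounded and uniformly positive definite, and their spectra lie in $|\xi|\le2^{j-3}$. We solve the linear symmetric hyperbolic system
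\begin{equation}\label{sym}
\begin{aligned}
\partial_tp_j&=\dv(b_jq_j),&\qquad p_j(0)&=D_ju_0,\\
\partial_tq_j&=b_j\nabla p_j,& q_j(0)&=b_j(0)^{-1}\nabla\Delta^{-1}D_ju_1,
\end{aligned}
\end{equation}
and define
\begin{equation*}
w_j=\chi_jP_jp_j,\qquad V_{j+1}=V_j+w_j .
\end{equation*}
The coefficients belong to $C^1([0,T];C^\infty)$ and are smooth for $t>0$. Hence $p_j,q_j\in C^2([0,T];C^\infty)$, and they are smooth for $t>0$. Moreover, $w_j[0]=D_jz$.

The system \eqref{sym} conserves $\|p_j\|^2+\|q_j\|^2$, however fast $b_j$ varies. Thus
\begin{equation}\label{bandsize}
\begin{gathered}
2^j(\|p_j\|+\|q_j\|)+\|P_j\partial_tp_j\|\le Ca_j,\\
2^j\|w_j\|+\|\partial w_j\|+2^{-j}\|\nabla^2w_j\|\le Ce_j .
\end{gathered}
\end{equation}
By almost orthogonality, $w=\sum_{j\ge J}w_j$ converges in $\X([0,T])$ and has norm at most $C\omega_J$. For $t>0$ the sum is locally finite, so $w$ is smooth there.

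We shall also need the estimate
\begin{equation}\label{H}
\|H\|\le C,\qquad\text{where }H=\sup_{j\ge J}|\partial V_j| .
\end{equation}
To prove it, split $\sum\partial w_j$ according to the residue of $j$ modulo $6$. Within one class, every partial sum is obtained by applying some $S_l$ to the full sum $F$ of that class. It is therefore bounded by $C\M F$, and \eqref{H} follows from the maximal inequality.

\textbf{Step 2.} For $k>j\ge J$ we have
\begin{equation}\label{split}
\begin{aligned}
\LL(V_k)-\LL(V_j)={}&\sum_{j\le i<k}\chi_iR_i+\sum_{j\le i<k}\big(2\chi_i'P_i\partial_tp_i+\chi_i''P_ip_i\big)\\
&+\sum_{j\le i<k}(A_i-A(V_k)):\nabla^2w_i-(A(V_k)-A(V_j)):\nabla^2V_j,
\end{aligned}
\end{equation}
where, by \eqref{sym},
\begin{equation*}
R_i=P_i\dv(\partial_tb_i\,q_i)+P_i\dv(A_i\nabla p_i)-A_i:\nabla^2P_ip_i .
\end{equation*}
We claim that each of the four terms in \eqref{split} has $L^1$ norm at most $C\omega_j$.

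The second term is bounded in $L^2$ by $C\omega_j$, by \eqref{bandsize} and almost orthogonality. For the fourth term we use $\|V_k-V_j\|\le C2^{-j}\omega_j$ and $\|\nabla^2V_j\|\le C2^j$.

For the third term we note that
\begin{equation*}
\|A_i-A(V_k)\|\le C\|V_k-V_i\|+C\|(1-K_i)b(V_k)\| .
\end{equation*}
We have $2^i\|V_k-V_i\|\le C\sum_{l\ge i}2^{i-l}e_l$, and the right-hand side is square summable in $i$. Since $|1-\hat\kappa(\xi)|\le C\min(1,|\xi|^2)$, Plancherel's theorem gives $\sum_i4^i\|(1-K_i)F\|^2\le C\|\nabla F\|^2$. Hence
\begin{equation*}
\sum_{j\le i<k}4^i\|A_i-A(V_k)\|^2\le C,
\end{equation*}
and the bound follows from \eqref{bandsize} and the Cauchy--Schwarz inequality.

It remains to treat the first term. Let $k_i$ be the convolution kernel of $P_i$. Integration by parts yields
\begin{align*}
R_i(x)=\int_{\R^2}\Big(&\nabla k_i(x-y)\cdot\big(\partial_tb_i\,q_i-p_i\dv A_i\big)(y)\\
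&+(A_i(y)-A_i(x)):\nabla^2k_i(x-y)\,p_i(y)\Big)\,dy .
\end{align*}
For all $x$ and $y$,
\begin{equation*}
|\partial b_i(y)|\le CK_iH(y)\le C(1+2^i|x-y|)^2\M H(x).
\end{equation*}
Since $k_i$ is a rescaled Schwartz function, we obtain
\begin{equation*}
|R_i|\le C2^i\,\M H\;\M(|p_i|+|q_i|).
\end{equation*}
The spectrum of $R_i$ lies in $\{2^{i-2}\le|\xi|\le2^{i+4}\}$. By \eqref{hardy}, \eqref{bandsize} and \eqref{H},
\begin{equation*}
\Big\|\sum_{j\le i<k}\chi_iR_i\Big\|_1\le C\|H\|\Big(\sum_{i\ge j}4^i\big(\|p_i\|^2+\|q_i\|^2\big)\Big)^{1/2}\le C\omega_j .
\end{equation*}
This proves the claim.

\textbf{Step 3.} By the claim, $\LL(V_k)-\LL(v)$ converges in $C([0,T];L^1)$, and the limit has norm at most $C\omega_J$. The limit is $\LL(v+w)-\LL(v)$, since $V_k\to v+w$ in $\X([0,T])$. Finally, $V_i[0]=S_iz$ for all $i$. This determines $b_i$, $\partial_tb_i$, $p_i$ and $q_i$ at $t=0$, and hence the value of \eqref{split} at $t=0$.
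\end{proof}

\subsection{Approximate Solutions on Bounded Intervals}

\begin{lemma}\label{lem:local}
Let $U$ be as in Theorem \ref{thm:reg}, and let $T,\eta>0$. There exists $\bar u\in\X([0,T])$, smooth for $t>0$, with $\bar u[0]=z$ and $\N(\bar u)\in C([0,T];L^1)$, such that
\begin{equation*}
\|\bar u-U\|_{\X([0,T])}\le\eta,\qquad \sup_t\|\N(\bar u)\|_1\le C_0m+\eta,\qquad \N(\bar u)|_{t=0}=0 .
\end{equation*}
Here $C_0$ is an absolute constant. If $z$ is smooth, the last property can be replaced by smoothness of $\bar u$ on $[0,T]\times\T$.
\end{lemma}

\begin{proof}
In this proof $o(1)$ refers to $J\to\infty$ and is uniform in $t$.

\textbf{Step 1.} Let $v=S_JU$. Then $v\to U$ in $\X([0,T+1])$, and
\begin{align*}
\N(v)-S_J\N(U)={}&\dv\big(S_J(A(U)\nabla U)-A(U)S_J\nabla U\big)\\
&+\dv\big((A(U)-A(v))\nabla v\big)+\tfrac12\big(\Q(v)-S_J\Q(U)\big).
\end{align*}
The last term is $o(1)$ in $L^1$. The $L^1$ norm of the second term is at most
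\begin{equation*}
C\|U-v\|\,\|\nabla^2v\|+C\|\nabla(A(U)-A(v))\|\,\|\nabla v\|=o(1),
\end{equation*}
because $\|U-v\|\le2^{-J}\|\nabla(U-v)\|$ and $\|\nabla^2v\|\le C2^J$.

The first term is a commutator of DiPerna--Lions type \cite{DL}. If $s_J$ is the kernel of $S_J$, then
\begin{equation*}
\dv(S_J(FG)-FS_JG)=\int(F(y)-F(x))G(y)\cdot\nabla s_J(x-y)\,dy-\dv F\cdot S_JG .
\end{equation*}
This has $L^1$ norm at most $C\|\nabla F\|\|G\|$, and it tends to zero for smooth $F$ and $G$. It therefore tends to zero uniformly on compact subsets of $H^1\times L^2$, such as the range of $t\mapsto(A(U),\nabla U)$ on $[0,T+1]$. We conclude that $\|\N(v)\|_1\le Cm+o(1)$ for almost every $t$.

Define $\tilde v$ by $\tilde v[0]=S_Jz$ and $\tilde v_{tt}(t)=\int r(s)v_{tt}(t+\delta s)\,ds$, where $r\in C_c^\infty((0,1))$ is nonnegative with integral one. The function $\tilde v$ is smooth, and it tends to $v$ in $C^1([0,T];C^2)$ as $\delta\to0$. Since $\N(v)-v_{tt}$ is continuous, we can choose $\delta=\delta(J)$ so that
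\begin{equation*}
\|\tilde v-U\|_{\X([0,T])}=o(1),\qquad\|\N(\tilde v)\|_1\le Cm+o(1),\qquad\|\partial\tilde v\|+2^{-J}\|\nabla^2\tilde v\|\le B,
\end{equation*}
with $B$ independent of $J$.

If $z$ is smooth, we take $\bar u=\tilde v+(1-S_J)(u_0+tu_1)$. The added term is $O(2^{-lJ})$ in $C^2$ for every $l$, so it changes $\N$ by $o(1)$ in $L^1$.

\textbf{Step 2.} For general $z$, apply Lemma \ref{lem:bands} to $\tilde v$ and call the result $w$. Both $\tilde v$ and $\tilde v+w$ tend to $U$ in $\X([0,T])$, so $\Q(\tilde v+w)-\Q(\tilde v)=o(1)$ in $L^1$. Thus $f_0=\N(\tilde v+w)|_{t=0}$ satisfies $\|f_0\|_1\le Cm+o(1)$.

Write $f_0=\sum_lg_l$, where the $g_l$ are smooth and $\sum_l\|g_l\|_1\le2\|f_0\|_1$. Let $h\in C_c^\infty([0,1))$ equal $t^2/2$ near zero, and set
\begin{equation*}
y(t,x)=-\sum_l\delta_l^2\,h(t/\delta_l)\,g_l(x).
\end{equation*}
If $\delta_l\to0$ fast enough, then $y$ is smooth for $t>0$ and as small as we like in $C^1([0,T];C^2)$. Moreover, $y[0]=0$, $y_{tt}\in C([0,T];L^1)$, $\|y_{tt}\|_1\le C\|f_0\|_1$ and $y_{tt}(0)=-f_0$. The function $\N(\tilde v+y)-\N(\tilde v)-y_{tt}$ is continuous, as small as we like, and zero at $t=0$.

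Apply Lemma \ref{lem:bands} to $\tilde v+y$, call the result $w'$, and set $\bar u=\tilde v+y+w'$. The estimates hold for large $J$. By the last statement of Lemma \ref{lem:bands},
\begin{equation*}
\N(\bar u)|_{t=0}=\N(\tilde v)|_{t=0}-f_0+\big(\N(\tilde v+w)-\N(\tilde v)\big)\big|_{t=0}=0 .\qedhere
\end{equation*}
\end{proof}

\subsection{Global Approximate Solutions}

We call $z$ \emph{stationary} if $u_1=0$ and the time-independent function $u_0$ is a weak solution.

\begin{lemma}\label{lem:global}
Assume that $z$ is not stationary, and let $0<\varepsilon\le1$ and $\Lambda>0$. There exists $\bar u\in\X([0,\infty))$, smooth for $t>0$, with $\bar u[0]=z$, such that
\begin{equation*}
\Phi(t)=E(\bar u;t)+\Lambda\|\N(\bar u)(t)\|_1
\end{equation*}
is continuous, $\Phi(0)=E_0$, $\Phi(t)<E_0+\varepsilon$ for all $t$, and $\Phi(t)<E_0$ for $t\ge\varepsilon$.
\end{lemma}

\begin{proof}
Let $t_1=\varepsilon/2$, and let $U$ be given by Theorem \ref{thm:reg}. Suppose that $E(U;t_1)=E_0$. Then $U=u_0$ on $[0,t_1]$ by \eqref{balance}, so $u_1=0$ and $\N(u_0)$ is bounded by $m$. Since $z$ is not stationary, this is impossible for small $m$. We fix such an $m$ with $\Lambda C_0m<\varepsilon/4$, and set
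\begin{equation*}
d=\min\{\varepsilon,\,E_0-E(U;t_1)\}>0 .
\end{equation*}
Lemma \ref{lem:local} gives $\bar u$ on $[0,t_1]$ with $\N(\bar u)|_{t=0}=0$ and
\begin{equation*}
E(\bar u;t)\le E_0+\varepsilon/4,\qquad\Lambda\|\N(\bar u)\|_1\le\varepsilon/4,\qquad E(\bar u;t_1)\le E_0-3d/4 .
\end{equation*}

Let $t_{k+1}=t_k+1$. On $[t_k,t_{k+1}]$ we apply Theorem \ref{thm:reg} and the smooth case of Lemma \ref{lem:local} to the smooth datum $\bar u[t_k]$. We take $m$ and $\eta$ so small that $\Lambda\|\N(\bar u)\|_1\le d/4$ and $E(\bar u;t)\le E(\bar u;t_k)+2^{-k-2}d$ on this interval. Then $E(\bar u;t)\le E_0-d/2$ for $t\ge t_1$.

The resulting function is piecewise smooth for $t>0$, and $\bar u$ and $\bar u_t$ are continuous there. Near each $t_k$ we replace $\bar u$ by $\bar u+\zeta(r_\delta*\bar u-\bar u)$. Here $r_\delta$ is a nonnegative mollifier in time, and $0\le\zeta(t)\le1$ is a cutoff with small support that equals one near $t_k$. As $\delta\to0$, the change tends to zero in $C^1_tC^2_x$, and the new error is $(1-\zeta)\N(\bar u)+\zeta\,r_\delta*\N(\bar u)+o(1)$. The required inequalities therefore hold for small $\delta$.
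\end{proof}

\section{Correction of the Error}\label{sec:corr}

Given a smooth function $u$ and a function $f$, we look for a perturbation that changes $\N(u)$ by approximately $f$.

\begin{definition}
We say that $w$ produces $f$ from $u$, with constant $C$ and tolerance $\eta$, if at every time
\begin{subequations}\label{prod}
\begin{gather}
\|\N(u+w)-\N(u)-f\|_1+\|w\|\le\eta,\\
\|\partial w\|^2\le C\|f\|_1+\eta,\\
C^{-1}\|f\|_1-\eta\le E(u+w;t)-E(u;t)\le C\|f\|_1+\eta .
\end{gather}
\end{subequations}
\end{definition}

We will work on disjoint boxes in space-time. Since \eqref{prod} must hold at every time, the gaps between the boxes have to be staggered.

\begin{lemma}\label{lem:boxes}
Given $\delta>0$, there is a locally finite family of disjoint closed boxes $Q_i\subset\R\times\T$ of diameter less than $\delta$, and closed boxes $Q_i'\subset\operatorname{int}Q_i$, such that for every $t$ the set $\{x\mid(t,x)\notin\bigcup_iQ_i'\}$ has measure less than $\delta$.
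\end{lemma}

\begin{proof}
Divide $\T$ into $M$ congruent small squares, where $M>2/\delta$. Cut the column over the $m$-th square at the times $\ell(j+m/M)$, $j\in\Z$, where $\ell$ is small. We obtain $Q_i$ and $Q_i'$ by shrinking the pieces. In doing so we remove time margins of width less than $\ell/(2M)$, and a fraction less than $\delta/2$ of each square. A given $t$ lies in a time margin for at most one column.
\end{proof}

\subsection{Oscillations}

Below, $I$ is an open interval, and H\"older norms are taken in $(t,x)$.

\begin{lemma}\label{lem:waves}
Let $u$ be smooth on $I\times\T$, let $\sigma=\pm1$ and $k>0$. Assume that $\sigma A'(u)$ has an eigenvalue larger than $k$ at every point of an open set $\Omega\subset I\times\T$. Let $f\in C_c(\Omega)$ with $\sigma f\ge0$. For every $\eta>0$ and $\alpha\in(0,1)$ there exists $w\in C_c^\infty(\Omega)$ with $\|w\|_{C^\alpha}\le\eta$ that produces $f$ from $u$ with tolerance $\eta$. The constant depends only on $A$ and $k$.
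\end{lemma}

\begin{proof}
We write $A$ and $A'$ for $A(u)$ and $A'(u)$, and set
\begin{equation*}
\square=\partial_t^2-A:\nabla^2,\qquad g(\varphi,\psi)=\varphi_t\psi_t-A\nabla\varphi\cdot\nabla\psi .
\end{equation*}

\textbf{Step 1.} We construct the phases. Fix $(t_0,x_0)\in\Omega$ and orthonormal vectors $\xi_0,\xi_1$ such that $\sigma A'\xi_0\cdot\xi_0>k$ at this point. By the method of characteristics, the problem
\begin{equation*}
\varphi_t=(A\nabla\varphi\cdot\nabla\varphi)^{1/2},\qquad\varphi(t_0,x;s)=(\xi_0+s\xi_1)\cdot(x-x_0)
\end{equation*}
has a solution that is smooth in $(t,x,s)$ near $(t_0,x_0,0)$. The ratio $(\nabla\varphi\cdot\xi_1)/(\nabla\varphi\cdot\xi_0)$ equals $s$ at $t=t_0$, so it is strictly increasing in $s$ nearby. Thus there are $s_0>0$ and a compact neighborhood $\Omega_0\subset\Omega$ of $(t_0,x_0)$ with the following properties. On $\Omega_0$ and for $|s|\le s_0$ we have
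\begin{equation*}
\sigma A'\nabla\varphi\cdot\nabla\varphi\ge k|\nabla\varphi|^2>0,
\end{equation*}
and the gradients for different $s$ are nowhere parallel.

Given an integer $L$, choose $L$ different values of $s$ and call the phases $\varphi_1,\dots,\varphi_L$. Note that $\Omega_0$ does not depend on $L$. We have $g(\varphi_j,\varphi_j)=0$, and $g(\varphi_i,\varphi_j)>0$ for $i\ne j$ by the strict Cauchy--Schwarz inequality. For $m\in\{-1,0,1\}^L$ put
\begin{equation*}
\theta_m=\sum_jm_jK^j\varphi_j,
\end{equation*}
and let $\mathcal I$ be the set of those $m$ with at least two nonzero entries. We fix $K$ so large that, on $\Omega_0$,
\begin{equation}\label{nonres}
\nabla\theta_m\ne0\quad\text{for }m\ne0,\qquad g(\theta_m,\theta_m)\ne0\quad\text{for }m\in\mathcal I .
\end{equation}
This is possible because
\begin{equation*}
g(\theta_m,\theta_m)=2\sum_{i<j}m_im_jK^{i+j}g(\varphi_i,\varphi_j),
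\end{equation*}
and the two largest indices with $m_j\ne0$ give the only term of highest order in $K$.

\textbf{Step 2.} We compute the effect of $L$ waves. Assume for now that $f=\sigma a^2$ with $a\in C_c^\infty(\operatorname{int}\Omega_0)$. Let $\lambda$ be large, and set $\lambda_j=K^j\lambda$, $\psi_j=\lambda_j\varphi_j$ and
\begin{equation*}
a_j=\frac{2a}{(L\,\sigma A'\nabla\varphi_j\cdot\nabla\varphi_j)^{1/2}} .
\end{equation*}
We take $w=w_1+w_2$, where
\begin{equation*}
w_1=\sum_{j=1}^L\frac{a_j}{\lambda_j}\sin\psi_j,\qquad w_2=\frac1{\lambda^2}\sum_{m\in\mathcal I}b_me^{i\lambda\theta_m}.
\end{equation*}
The coefficients $b_m=\overline{b_{-m}}$ will be smooth, independent of $\lambda$, and supported in $\supp a$. All $O$-terms below are uniform in $(t,x)$, but they may depend on $L$ and $K$.

Since $w=O(\lambda^{-1})$, $\partial w=O(1)$ and $\partial^2w=O(\lambda)$, Taylor expansion of $\N=\LL-\frac12\Q$ gives
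\begin{align*}
\N(u+w)-\N(u)={}&\big(\square w_1-A'\nabla u\cdot\nabla w_1\big)\\
&-\big(w_1A':\nabla^2w_1+\tfrac12A'\nabla w_1\cdot\nabla w_1\big)+\square w_2+O(\lambda^{-1}).
\end{align*}
Because $g(\varphi_j,\varphi_j)=0$, the first bracket equals $\sum_j\beta_j\cos\psi_j+O(\lambda^{-1})$, where
\begin{equation*}
\beta_j=2g(a_j,\varphi_j)+a_j\square\varphi_j-a_jA'\nabla u\cdot\nabla\varphi_j .
\end{equation*}
We have $|\beta_j|\le BL^{-1/2}$, with $B>0$ independent of $L$ and $K$.

The second bracket, with its minus sign, equals
\begin{equation*}
\sum_{i,j}a_ia_j\Big(K^{j-i}A'\nabla\varphi_j\cdot\nabla\varphi_j\,\sin\psi_i\sin\psi_j-\frac12A'\nabla\varphi_i\cdot\nabla\varphi_j\,\cos\psi_i\cos\psi_j\Big)+O(\lambda^{-1}).
\end{equation*}
The terms with $i=j$ are $L^{-1}f(1-3\cos2\psi_j)$. The terms with $i\ne j$ add up to an expression $\sum_{m\in\mathcal I}d_me^{i\lambda\theta_m}$, with smooth coefficients $d_m$ supported in $\supp a$. Finally,
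\begin{equation*}
\square w_2=-\sum_{m\in\mathcal I}g(\theta_m,\theta_m)\,b_me^{i\lambda\theta_m}+O(\lambda^{-1}).
\end{equation*}

\textbf{Step 3.} We choose $w_2$. Let $\nu=BL^{-1/2}$, and consider the Riesz product
\begin{equation*}
R=\prod_{j=1}^L\big(1+\nu^{-1}\beta_j\cos\psi_j\big)\ge0 .
\end{equation*}
It equals one outside $\supp a$, and
\begin{equation*}
\nu(R-1)=\sum_j\beta_j\cos\psi_j+\sum_{m\in\mathcal I}r_me^{i\lambda\theta_m},
\end{equation*}
where the $r_m$ are smooth and supported in $\supp a$. By \eqref{nonres} we may set $b_m=(d_m-r_m)/g(\theta_m,\theta_m)$. Then
\begin{equation}\label{neterror}
\N(u+w)-\N(u)-f=\nu(R-1)-\frac{3f}L\sum_j\cos2\psi_j+O(\lambda^{-1}).
\end{equation}
Since $\nabla\theta_m\ne0$ for $m\ne0$, integration by parts in $x$ gives
\begin{equation*}
\|R\|_1=\int R\,dx=1+O(\lambda^{-1}),\qquad\Big\|\frac fL\sum_j\cos2\psi_j\Big\|^2=\frac{\|f\|^2}{2L}+O(\lambda^{-1}).
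\end{equation*}
The $L^1$ norm of \eqref{neterror} is therefore at most $(2B+3\sup|f|)L^{-1/2}+o(1)$ as $\lambda\to\infty$, uniformly in $t$.

In the same way, using $\varphi_{j,t}^2=A\nabla\varphi_j\cdot\nabla\varphi_j$, we find
\begin{align*}
\|\partial w\|^2&=\frac12\sum_j\int a_j^2|\partial\varphi_j|^2\,dx+O(\lambda^{-1}),\\
E(u+w;t)-E(u;t)&=\frac12\sum_j\int a_j^2\,A\nabla\varphi_j\cdot\nabla\varphi_j\,dx+O(\lambda^{-1}).
\end{align*}
Both sums are comparable to $\int a^2\,dx=\|f\|_1$, with constants that depend only on $A$ and $k$. Moreover, $\|w\|_{C^\alpha}=O(\lambda^{\alpha-1})$. Choosing first $L$, then $K$, and then $\lambda$, we obtain the lemma for $f=\sigma a^2$.

\textbf{Step 4.} For general $f$, cover $\supp f$ by the interiors of finitely many sets $\Omega_0$. Apply Lemma \ref{lem:boxes} with $\delta$ so small that every box meeting $\supp f$ lies in one of these interiors. For each such box choose a point $p_i\in Q_i$ and a cutoff $\chi_i\in C_c^\infty(\operatorname{int}Q_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $Q_i'$. Then
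\begin{equation*}
\sup_t\Big\|f-\sigma\sum_i|f(p_i)|\chi_i^2\Big\|_1\to0\quad\text{as }\delta\to0 .
\end{equation*}
We apply Step 3 in each box and add the perturbations. Their supports are disjoint, so their effects on $\N$, on $E$ and on $\|\partial w\|^2$ add up.
\end{proof}

\subsection{Concentrations}

Under (A2), waves can only produce errors that have the sign of $c'(u)$. We therefore first move the error into thin tubes, in which $u$ is shifted to a value where $c'$ has the required sign.

\begin{lemma}\label{lem:compact}
There is a constant $C_1$, depending only on $A$, with the following property. Let $u$ be smooth on $I\times\T$, let $f\in C_c(I\times\T)$ and $\eta>0$. Then there exists $w\in C_c^\infty(I\times\T)$ that produces $f$ from $u$ with constant $C_1$ and tolerance $\eta$. Under {\rm(A1)} we may also require $\|w\|_{C^\alpha}\le\eta$ for any given $\alpha<1$.
\end{lemma}

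\begin{proof}
Under (A1), periodicity gives $k>0$ such that both $A'$ and $-A'$ always have an eigenvalue larger than $k$. We apply Lemma \ref{lem:waves} to the functions $\pm\max(\pm f-\delta,0)$ in the disjoint open sets $\{\pm f>0\}$, with $\delta$ small.

Now assume (A2), and let $\Psi$ be a primitive of $c$. Then
\begin{equation*}
\N(u)=u_{tt}-c(u)\Delta\Psi(u),\qquad E(u;t)=\tfrac12\big(\|u_t\|^2+\|\nabla\Psi(u)\|^2\big).
\end{equation*}
Let $P$ be the increment of $\Psi$ over one period of $c$. Since $c$ is periodic and not constant, there are $k,r>0$ and $y_\pm\in\R$ such that
\begin{equation}\label{good}
\pm(c^2)'(u)>k\quad\text{whenever}\quad\operatorname{dist}(\Psi(u),y_\pm+P\Z)\le2r .
\end{equation}

\textbf{Step 1.} We construct the profile. Let $\Gamma$ be a periodic function with $-\Delta\Gamma=1$ away from the lattice $2\pi\Z^2$, and such that $\Gamma(x)-2\pi\log|x|$ is smooth near the origin. Fix $\beta>0$ and $h\ge2r$. Let $F$ be a smooth convex function with $F(s)=-h$ for $s\le-h-r$ and $F(s)=s$ for $s\ge-h+r$. Set
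\begin{equation*}
Z_n(x)=\beta n^{-2}\Gamma(nx),\qquad V_n=F(Z_n).
\end{equation*}
Then $V_n$ is smooth and $2\pi/n$-periodic, and $-h\le V_n\le O(n^{-2})$. Since $\Gamma\in W^{1,1}$, we have $\|V_n\|_1+\|\nabla V_n\|_1\to0$. Moreover,
\begin{equation*}
-\Delta V_n=\beta-\mu_n,\qquad\mu_n=\beta(1-F'(Z_n))+F''(Z_n)|\nabla Z_n|^2\ge0,
\end{equation*}
and $-h\le V_n\le-h+r$ on $\supp\mu_n$. The mean of $\mu_n$ is $\beta$, and
\begin{equation*}
\|\nabla V_n\|^2=\int V_n(\beta-\mu_n)\,dx\le h\beta+o(1).
\end{equation*}
By periodicity, every $\chi\in C_c(I\times\T)$ with $\chi\ge0$ satisfies, uniformly in $t$,
\begin{equation}\label{averages}
\int\chi\mu_n\,dx=\beta\int\chi\,dx+o(1),\qquad\int\chi|\nabla V_n|^2\,dx\le h\beta\int\chi\,dx+o(1).
\end{equation}

\textbf{Step 2.} We treat one box. Let $Q'\subset Q\subset I\times\T$ be a pair of boxes from Lemma \ref{lem:boxes}, so small that $\Psi(u)$ varies by at most $r$ on $Q$. Let $p\in Q$, and assume that $f(p)\ne0$. Put
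\begin{equation*}
\sigma=\operatorname{sign}f(p),\qquad\beta=|f(p)|/c(u(p)),
\end{equation*}
and choose $h\in[2r,2r+P]$ with $\Psi(u(p))-\sigma h\in y_\sigma+P\Z$. Take cutoffs $\chi,\tilde\chi\in C_c^\infty(\operatorname{int}Q)$ with values in $[0,1]$, such that $\tilde\chi=1$ on $Q'$ and $\chi=1$ on $\supp\tilde\chi$. Define $\tilde u$ by
\begin{equation*}
\Psi(\tilde u)=\Psi(u)+\sigma\chi V_n .
\end{equation*}
The function $V_n$ is bounded and independent of $t$. Hence $\tilde u-u$ and its first two time derivatives are $O(|V_n|)$, and
\begin{equation*}
\nabla(\tilde u-u)=\sigma\chi\nabla V_n/c(\tilde u)+O(|V_n|).
\end{equation*}
By Step 1, the following hold uniformly in $t$ as $n\to\infty$:
\begin{gather*}
\big\|\N(\tilde u)-\N(u)-\sigma\beta c(u)\chi+\sigma c(\tilde u)\chi\mu_n\big\|_1+\|\tilde u-u\|=o(1),\\
\|\partial(\tilde u-u)\|^2\le C\beta\int\chi\,dx+o(1),\\
-o(1)\le E(\tilde u;t)-E(u;t)\le C\beta\int\chi\,dx+o(1).
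\end{gather*}
Here $C$ depends only on $A$.

Fix a large $n$, and let $\tilde f=\sigma c(\tilde u)\tilde\chi\mu_n$. On $\supp\tilde f$ we have $\chi=1$, so $\Psi(\tilde u)$ is within $2r$ of $\Psi(u(p))-\sigma h$. By \eqref{good}, $\sigma(c^2)'(\tilde u)>k$ there. Lemma \ref{lem:waves} therefore gives a perturbation, supported in $\operatorname{int}Q$, that produces $\tilde f$ from $\tilde u$ with any prescribed tolerance.

Together, the two perturbations change $\N(u)$ by $\sigma\beta c(u)\chi$. By \eqref{averages}, the error in $L^1$ is at most $C\beta\int(\chi-\tilde\chi)\,dx$ plus an arbitrarily small number. Up to an arbitrarily small number, the energy increases by at least $C^{-1}\beta\int\tilde\chi\,dx$ and by at most $C\beta\int\chi\,dx$. The latter also bounds the squared $L^2$ norm of the derivative of the total perturbation.

\textbf{Step 3.} We apply Step 2 in all boxes $Q_i$ with $f(p_i)\ne0$, and add the perturbations. Let $\delta\to0$ in Lemma \ref{lem:boxes}. Uniformly in $t$, we then have $\sum_i\sigma_i\beta_ic(u)\chi_i\to f$ in $L^1$ and $\sum_i\beta_i\int(\chi_i-\tilde\chi_i)\,dx\to0$. This gives \eqref{prod}.
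\end{proof}

\subsection{Corrections for All Positive Times}

From now on we write $C_*=2\max(C_1,1)$.

\begin{lemma}\label{lem:corr}
Let $u$ be smooth and $f$ continuous on $(0,\infty)\times\T$, and let $\eta(t)>0$ be continuous on $(0,\infty)$. There is a smooth function $w$ on $(0,\infty)\times\T$ that produces $f$ from $u$ with constant $C_*$ and tolerance $\eta(t)$. In addition:
\begin{itemize}
\item[(i)] under {\rm(A1)}, $\|w\|_{C^\alpha}$ can be made arbitrarily small for any given $\alpha<1$;
\item[(ii)] given $\ell>0$, the choices can be made so that, for every $t'$, the restriction of $w$ to $t\le t'$ depends only on the restrictions of $u$, $f$ and $\eta$ to $t\le t'+\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $(0,\infty)$ by relatively compact open intervals $I_k$, $k\in\Z$, of length less than $\ell/2$, such that $I_k\cap I_l=\emptyset$ for $|k-l|\ge2$. Let $\zeta_k(t)$ be a subordinate partition of unity. We apply Lemma \ref{lem:compact} to $\zeta_kf$ with tolerance at most $\frac14\inf_{I_k}\eta$. We do this first for all even $k$, starting from $u$, and then for all odd $k$, starting from the new function. At each time at most two perturbations are present, and $\sum_k\|\zeta_kf\|_1=\|f\|_1$. This gives \eqref{prod}.

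For (i), we take the H\"older norms of the pieces summable with a small sum. For (ii), we make the same choice on $I_k$ whenever the input on $I_k$ is the same.
\end{proof}

\section{Existence of Global Weak Solutions}\label{sec:exist}

\begin{definition}
A pair $(\bar u,\E)$ is a subsolution if $\bar u\in\X([0,\infty))$ is smooth for $t>0$, the function $\E$ is continuous on $[0,\infty)$, $\E(0)=E(\bar u;0)$, and
\begin{equation*}
\E(t)>E(\bar u;t)+C_*\|\N(\bar u)(t)\|_1\quad\text{for all }t>0 .
\end{equation*}
\end{definition}

\begin{theorem}\label{thm:iter}
Let $(\bar u,\E)$ be a subsolution, and let $\eta(t)>0$ be continuous on $(0,\infty)$. There is a weak solution $u\in\X([0,\infty))$ with
\begin{equation*}
u[0]=\bar u[0],\qquad E(u;t)=\E(t),\qquad\|u(t)-\bar u(t)\|\le\eta(t)\quad\text{for all }t>0 .
\end{equation*}
Under {\rm(A1)}, $u\in C^\alpha_{\rm loc}((0,\infty)\times\T)$ for every $\alpha<1$.
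\end{theorem}

\begin{proof}
The function $\gamma(t)=\E(t)-E(\bar u;t)$ is continuous, is positive for $t>0$, and vanishes at $t=0$. We may assume that $\eta\le\gamma$. Let $\theta=1/(10C_*)$. We construct functions $u^n$, smooth for $t>0$, such that $\gamma_n(t)=\E(t)-E(u^n;t)$ satisfies
\begin{equation}\label{ind}
\gamma_n>0\quad\text{and}\quad\|\N(u^n)\|_1\le\theta\gamma_n\quad\text{for }t>0 .
\end{equation}

To obtain $u^0$, apply Lemma \ref{lem:corr} to $\bar u$ with $f=-\N(\bar u)$ and tolerance
\begin{equation*}
\tfrac12\min\big\{\eta,\ \theta(\gamma-C_*\|\N(\bar u)\|_1)\big\}.
\end{equation*}
Then \eqref{ind} holds for $n=0$. Moreover, $\gamma_0\le2\gamma$, $\|\partial(u^0-\bar u)\|^2\le2\gamma$ and $\|u^0-\bar u\|\le\eta/2$.

Given $u^n$, we apply Lemma \ref{lem:corr} twice, with tolerance
\begin{equation*}
\min\{2^{-n-3}\eta,\ \theta\gamma_n/(4C_*)\}.
\end{equation*}
The first application, with $f(t,x)=\theta\gamma_n(t)$, adds energy. It gives a function $\tilde u$ with $\|\N(\tilde u)\|_1\le3\theta\gamma_n$. The second application, with $f=-\N(\tilde u)$, gives $u^{n+1}$. By \eqref{prod},
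\begin{equation*}
\frac{\theta}{2C_*}\gamma_n\le E(u^{n+1};t)-E(u^n;t)\le5C_*\theta\gamma_n=\frac12\gamma_n .
\end{equation*}
Hence
\begin{equation*}
\frac12\gamma_n\le\gamma_{n+1}\le\Big(1-\frac\theta{2C_*}\Big)\gamma_n,\qquad\|\N(u^{n+1})\|_1\le\frac\theta4\gamma_n\le\theta\gamma_{n+1},
\end{equation*}
so \eqref{ind} holds for $n+1$. Furthermore,
\begin{equation*}
\|\partial(u^{n+1}-u^n)\|^2\le C\gamma_n\le2C\Big(1-\frac\theta{2C_*}\Big)^n\gamma,\qquad\|u^{n+1}-u^n\|\le2^{-n-2}\eta .
\end{equation*}

Since $\gamma(t)\to0$ as $t\to0$, every $u^n$ belongs to $\X([0,\infty))$ and satisfies $u^n[0]=\bar u[0]$. The sequence converges in $\X([0,T])$ for every $T$. By \eqref{ind}, its limit $u$ is a weak solution with energy $\E$.

Under (A1) we require the perturbation in the $j$-th application of Lemma \ref{lem:corr} to have norm at most $2^{-j}$ in $C^{j/(j+1)}$. Since $\bar u$ and all the perturbations are smooth for $t>0$, the last claim follows.
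\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $A$ be smooth, periodic, symmetric and positive definite, and assume {\rm(A1)} or {\rm(A2)}. For every $(u_0,u_1)\in H^1(\T)\times L^2(\T)$ and every $\varepsilon>0$, the problem \eqref{nvw}--\eqref{data} has a weak solution
\begin{equation*}
u\in C([0,\infty);H^1(\T))\cap C^1([0,\infty);L^2(\T))
\end{equation*}
such that
\begin{itemize}
\item[(i)] $E_0\le E(u;t)\le E_0+\varepsilon$ for all $t\ge0$;
\item[(ii)] $E(u;t)=E_0$ for all $t\ge\varepsilon$;
\item[(iii)] if {\rm(A1)} holds and the datum is not stationary, then $u\in C^\alpha_{\rm loc}((0,\infty)\times\T)$ for every $\alpha<1$.
\end{itemize}
\end{theorem}

\begin{proof}
If the datum is stationary, we take $u(t)=u_0$. Otherwise we may assume that $\varepsilon\le1$. Let $\bar u$ and $\Phi$ be given by Lemma \ref{lem:global} with $\Lambda=C_*$. Choose a continuous function $\delta$ with $\delta(0)=0$ and $\delta(t)>0$ for $t>0$, so small that $\Phi+\delta\le E_0+\varepsilon$ everywhere and $\Phi+\delta\le E_0$ on $[\varepsilon,\infty)$. Put
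\begin{equation*}
\E=\max\{E_0,\Phi+\delta\}.
\end{equation*}
Then $(\bar u,\E)$ is a subsolution, and Theorem \ref{thm:iter} applies.
\end{proof}

For smooth data, the solution in Theorem \ref{thm:main} need not be the classical one for small times. One can instead keep the classical solution up to any time before its breakdown, and apply the theorem from that time on.

\section{Solutions with Constant Energy}\label{sec:cons}

\begin{theorem}\label{thm:cons}
Under the assumptions of Theorem \ref{thm:main}, there is a dense set of data in $H^1(\T)\times L^2(\T)$, each of which has infinitely many weak solutions in $\X([0,\infty))$ with constant energy. Under {\rm(A1)} these solutions belong to $C^\alpha_{\rm loc}([0,\infty)\times\T)$ for every $\alpha<1$.
\end{theorem}

\begin{proof}
Let $z$ be a datum that is not stationary. Such data are dense. For $0<\varepsilon\le1$, let $(\bar u,\E)$ be the subsolution from the proof of Theorem \ref{thm:main}.

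\textbf{Step 1.} Let $u^\varepsilon$ be any weak solution with datum $z$ and energy $\E$. We show that $u^\varepsilon[\varepsilon]\to z$ as $\varepsilon\to0$.

The functions $u^\varepsilon$ are bounded in $\X([0,1])$. By \eqref{nvw}, $u^\varepsilon_{tt}$ is bounded in $L^\infty(0,1;H^{-1}+L^1)$. Hence $u^\varepsilon[\varepsilon]\rightharpoonup z$ in $H^1\times L^2$, and $u^\varepsilon(\varepsilon)\to u_0$ in $L^2$. It follows that $(u^\varepsilon_t,b(u^\varepsilon)\nabla u^\varepsilon)(\varepsilon)$ converges weakly in $L^2$ to $(u_1,b(u_0)\nabla u_0)$. Since $E(u^\varepsilon;\varepsilon)=E_0$, the norms agree, and the convergence is strong.

\textbf{Step 2.} Fix $\varepsilon$, and put $t_i=\varepsilon+4i$ for $i\ge1$. Choose nonzero functions $\beta_i\in C_c^\infty((t_i,t_i+1))$ so small that $(\bar u+\beta_i,\E)$ is still a subsolution. Choose $\eta$ such that, for each $i$, we have $\eta(s_i)<\frac12|\beta_i(s_i)|$ at some $s_i\in(t_i,t_i+1)$.

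We carry out the proof of Theorem \ref{thm:iter} for $\bar u$ and for each $\bar u+\beta_i$, and call the solutions $u$ and $u^{(i)}$. In the $j$-th application of Lemma \ref{lem:corr} we use property (ii) with $\ell=2^{-j}$. The functions $f$ and the tolerances in that proof depend only locally in time on the preceding iterates. Therefore $u^{(i)}=u$ on $[0,t_i-1]$. On the other hand,
\begin{equation*}
\|u^{(i)}(s_i)-u(s_i)\|\ge|\beta_i(s_i)|-2\eta(s_i)>0 .
\end{equation*}
Thus the solutions $u^{(i)}(\varepsilon+\cdot)$ are pairwise different. They all have the datum $u[\varepsilon]$ and the constant energy $E_0$. By Step 1, the data obtained in this way are dense.
\end{proof}

\end{document}
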